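# Distributed linear regression beyond averaging: the optimal tradeoff between bits, rounds and accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a regression dataset is split over machines, averaging the local fits loses accuracy. The loss can be reduced by communicating for more rounds, or by sending part of the local Gram matrices. We determine how these two resources trade off, over *all* communication protocols. With $n$ samples, $p$ Gaussian features, $T$ rounds and $b$ bits per Gram matrix entry, the smallest relative excess risk is $(\frac pn4^{-b})^T$, up to a constant factor per round and one factor of the number of machines. The result is non-asymptotic, and it extends to general designs and to any schedule of bits across rounds. For one round we find the leading constant, and with many machines the exact efficiency. The main tool is an inequality that transfers entropy from a random symmetric matrix to the solution of a linear system.

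## 1 Introduction

Large datasets are rarely stored in one place. They are spread over a cluster, or held by sites that cannot pool their records. Each site can compute freely, but communication has two costs: the number of bits sent, and the number of rounds in which the sites wait for each other.

Linear regression is the basic test case. Dobriban and Sheng (2018) studied the cheapest method, where each of $k$ machines fits least squares and the fits are averaged once. With $n$ samples and $p$ features, its efficiency relative to pooled least squares is $(n-kp)/(n-p)$. At the other extreme, nothing is lost if the machines send their $p\times p$ Gram matrices exactly. In between lie iterative methods, and methods that send compressed matrices. Which of them are best? How much accuracy can a given number of bits and rounds buy?

We answer these questions with no restriction on the form of the messages or on local computation. Our focus is on budgets of order $p^2$ bits and above, where a machine can describe a substantial part of its Gram matrix. We find the following.

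1. **A product law.** Suppose each machine has sent $b_t$ bits per Gram entry by the end of round $t$. Then the optimal excess risk behaves like $\prod_t\frac pn4^{-b_t}$. No protocol improves on this by more than a constant factor per round.

2. **Bits and rounds multiply.** To reach a small relative excess risk $\epsilon$ in $T$ rounds, about $\frac{p^2}{4T}\log_2\frac1\epsilon$ bits per machine are necessary and sufficient. The constant $1/4$ is sharp.

3. **A simple method attains the law.** It suffices to round the Gram matrices entry by entry and use their sum to precondition gradient descent.

4. **Exact efficiency in one round.** With many machines, the optimal one-round efficiency is given by a variational formula involving spherical integrals.

**Table 1.** Excess risk relative to the pooled estimator, for Gaussian features and $n\ge2kp$. Each machine sends $b$ bits per Gram entry in total.

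| Method | Relative excess risk |
|---|---|
| One-step averaging (Dobriban and Sheng) | $\dfrac{(k-1)p}{n-kp}$ |
| Best one-round protocol | $\dfrac{(k-1)p}{n}\,4^{-b}\,e^{O(\sqrt{kp/n})}$ |
| Best one-round protocol, $k\to\infty$ | $1/J(kp/n,b)-1$, with $J$ as in (3) |
| Best $T$-round protocol | between $\left(c\frac pn4^{-b}\right)^T$ and $k\left(C\frac pn4^{-b}\right)^T$ |

We do not find the exact constant per round for $T\ge2$. We also do not find the exact one-round efficiency when both $k$ and $p/n$ are fixed.

## 2 Some related work

We describe only the papers nearest to ours.

Dobriban and Sheng (2018) compute the efficiency of averaging when $p$ is proportional to $n$, and compare it with several iterative methods. Dobriban and Sheng (2020) treat ridge regression. Both analyze specific algorithms.

Zhang et al. (2013) and Braverman et al. (2016) study how many bits are needed to match the pooled rate up to a constant factor. The loss studied here is not visible at that resolution.

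Arjevani and Shamir (2015) prove round lower bounds for algorithms whose iterates stay in a certain linear span. For unrestricted algorithms they treat one round with at most $p^2/128$ bits, and they ask for unrestricted lower bounds with several rounds. Theorem 3.2 gives such bounds for well-conditioned least squares. It also covers randomly split data, which their constructions do not. Tsitsiklis and Luo (1987), Vempala et al. (2020) and Ghadiri et al. (2024) bound the total number of bits for convex optimization and regression, without a sharp tradeoff against rounds.

Alimisis et al. (2021) and Safaryan et al. (2022) precondition with compressed Hessians. Our multi-round upper bound is a variant of these methods, and we claim no novelty for the algorithm. Jhunjhunwala et al. (2024) weight local estimates by compressed Fisher matrices.

The closest lower bound technique comes from learning with limited memory. Sharan et al. (2019) introduce independent copies of the signal and orthogonalize them one at a time. A related computation appears in Drury (1984). OpenAI (2026a,b) develop this approach with posterior replicas. They show that a one-pass learner with $Ap^2$ bits of memory needs $\Omega_A(p\log(1/\epsilon))$ noiseless samples.

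We also use replicas and successive orthogonalization. In those works, each block of data is a fresh rectangular matrix that is seen once. Here the same symmetric matrices are revisited in every round, and we need the exact exponent of $b$. The projected entropy of Section 4 is designed for this.

Our one-round lower bound combines three known ideas: the Fisher information of a message (Barnes et al., 2020), pinning (Montanari, 2008), and Stein kernels (Ledoux et al., 2015). Mao and Zhang (2024) find the order of the rate-distortion function of Wishart matrices under quadratic loss.

## 3 Multi-shot protocols: General designs

Machine $i$ holds $X_i$ and $Y_i=X_i\beta+\varepsilon_i$, for $i=1,\dots,k$ with $k\ge2$. The designs $X_i$ are independent with known laws, and the noise is standard Gaussian. We take $\beta\sim\mathcal N(0,\lambda^{-1}I_p)$ with $0<\lambda\le1$. Small $\lambda$ corresponds to ordinary least squares. Write
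$$S_i=X_i^\top X_i,\qquad \Sigma_i=(S_i+\lambda I)^{-1},\qquad P=\lambda I+\sum_iS_i,\qquad N=\frac{p(p+1)}2 .$$
The local and pooled posterior means are $\hat\beta_i=\Sigma_iX_i^\top Y_i$ and $\hat\beta_*=P^{-1}\sum_iX_i^\top Y_i$. The pooled risk is $R_*=\mathbb E\operatorname{tr}P^{-1}$.

A *protocol* has $T$ rounds. In each round, all machines simultaneously write a message on a public board. A message is any function of the machine's data, the earlier rounds, and public randomness $U$. It belongs to a prefix-free set of bit strings determined by $U$ and the earlier rounds. The estimator $\hat\beta$ is a function of the board and $U$. This includes parameter servers with free broadcasts.

A protocol has *budget* $b_1\le\dots\le b_T$ if each machine writes at most $b_tN$ bits in expectation during rounds $1,\dots,t$. The risk of any estimator is $R_*+\mathbb E\|\hat\beta-\hat\beta_*\|^2$. We therefore study the optimal *relative excess risk*
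$$\mathcal E(b_1,\dots,b_T)=\inf_{\text{protocols}}\frac{\mathbb E\|\hat\beta-\hat\beta_*\|^2}{R_*}.$$
The optimal relative efficiency is $1/(1+\mathcal E)$.

Logarithms are natural unless marked, and $h$ denotes differential entropy. For symmetric matrices, $h$ refers to Lebesgue measure on the $N$ upper triangular entries. This measure is invariant under orthogonal conjugation.

**Assumption A.** For some $K\ge1$ and $0<v\le1$, and every $i$,
$$K^{-1}I\preceq S_i\preceq KI,\qquad \mathbb E\|S_i-\mathbb ES_i\|_F^2\le Kvp,\qquad h(S_i)\ge\frac N2\log\frac v{Kp}.$$

Thus $v$ measures the fluctuations of the Gram matrices, in both variance and entropy. Positive constants $c,C$ depend only on $K$ and may change from line to line.

### 3.1 Examples

- **Gaussian features.** Let $X_i$ have $n_0=n/k$ rows and iid $\mathcal N(0,1/n_0)$ entries. Let $\gamma=p/n_0=kp/n<1$. To avoid tail estimates, we condition $X_i$ on having all singular values within $\sqrt\gamma(1+p^{-1/4})$ of one. This event has probability at least $1-2e^{-\sqrt p/2}$ (Davidson and Szarek, 2001). We call this the *Gaussian design*.

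- **Heterogeneous features.** Multiply each Gaussian design on the right by its own fixed matrix, with singular values bounded away from zero and infinity. This changes only $K$.

- **Well-conditioned linear systems.** Let $S_i$ be uniform on $\{I\preceq S\preceq2I\}$ and let $X_i=S_i^{1/2}$. This set contains half of a cube of side $c/\sqrt p$ centered at $\frac32I$, so we can take $v=1$. Our lower bound therefore also applies to worst-case least squares with condition number two.

**Proposition 3.1 (Gaussian design).** *For $\gamma\le1/2$ and $p\ge100$, the Gaussian design satisfies Assumption A with $v=\gamma$ and an absolute constant $K$.*

See Section C for the proof.

### 3.2 Finite sample results

The following is our main result.

**Theorem 3.2 (Optimal tradeoff between bits, rounds and accuracy).** *Under Assumption A, let $\rho_t=\frac vk4^{-b_t}$ and $\Lambda=\sum_{t=1}^T\log(1/\rho_t)$. Let $p\ge2$.*

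1. *If $\Lambda\le p$, then*
$$\mathcal E(b_1,\dots,b_T)\ge\prod_{t=1}^T(c\rho_t).$$
2. *If $b_1\ge2$ and $T(\Lambda+\log(p/\lambda))\le cp$, then*
$$\mathcal E(b_1,\dots,b_T)\le k\prod_{t=1}^T(C\rho_t).$$

*For the Gaussian design of Proposition 3.1, we have $\rho_t=\frac pn4^{-b_t}$ and the constants are absolute.*

See Section B for the proof. Since $k\rho_t\le1$, the factor $k$ between the two bounds is worth at most one round. Theorem 5.2 shows that it is really present when $T=1$. Taking logarithms gives the next statement.

**Corollary 3.3 (Total and per-round budgets).** *Take the Gaussian design with $\lambda=1/p$. Fix $k$, $T$, the ratio $n/p\ge2k$, and the parameters $\epsilon$ and $b$ below. For large $p$ the following hold, with absolute implied constants.*

1. *The least total number of bits per entry that achieves $\mathcal E\le\epsilon$ in $T$ rounds is*
$$\frac12\Big(\frac1T\log_2\frac1\epsilon-\log_2\frac np\Big)_++O\Big(1+\frac{\log k}T\Big).$$
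2. *With $b\ge2$ new bits per entry in every round, so that $b_t=tb$,*
$$\log_2(1/\mathcal E)=bT(T+1)+T\log_2(n/p)+O(T+\log k).$$

By the first part, no fixed number of rounds with $O(p^2)$ bits attains full efficiency when $n/p$ is fixed. By the second, a constant number of bits per entry in each round gives the superlinear rate $e^{-\Theta(T^2)}$, and nothing faster is possible.

## 4 A calculus of projected entropies

Why can a round not gain more than a factor of order $\rho_t$? Split the machines into two groups, and let $S$ be the Gram matrix of the first. This group does not know the pooled solution $x$, which also depends on the other group. Its message must therefore predict $Sx$ for all plausible $x$, and that amounts to describing $S$.

To iterate this argument, we need a measure of uncertainty that passes from one group to the other. Variance is not suitable, because uncertainty in a few directions is cheap to remove. Entropy is hard to use directly, because the symmetry of $S$ makes the joint law of several solutions singular. Instead we combine the entropies of projections of every dimension.

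Let $Q_d$ be a uniformly random $p\times d$ matrix with orthonormal columns, independent of everything else. For a square integrable $x\in\mathbb R^p$ and a $\sigma$-field $\mathcal G$, define the *projected entropy power*
$$\Psi(x\mid\mathcal G)=\frac1{2\pi e}\exp\Big(\frac2N\sum_{d=1}^ph(Q_d^\top x\mid\mathcal G,Q_d)\Big).$$

**Theorem 4.1 (Rules for projected entropy).** *Let $p\ge2$.*

1. ***Conditioning.*** *Enlarging $\mathcal G$ does not increase $\Psi(x\mid\mathcal G)$.*
2. ***Gaussians.*** *If $x$ is Gaussian given $\mathcal G$, with covariance at least $\sigma^2I$, then $\Psi(x\mid\mathcal G)\ge\sigma^2$.*
3. ***Error.*** *If $\hat x$ is $\mathcal G$-measurable, then $\mathbb E\|x-\hat x\|^2\ge p\,\Psi(x\mid\mathcal G)$.*
4. ***Transfer.*** *Let $D$ and $D'$ be independent given $\mathcal T$. Let $S,g,M$ be determined by $(\mathcal T,D)$, and let $B,f$ be determined by $(\mathcal T,D')$. Suppose $S,B\succeq0$ and $K^{-1}I\preceq S+B\preceq KI$. Let $x=(S+B)^{-1}(g+f)$, and suppose $\mathbb E\|x\|^2\le Kp$. Then*
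$$\Psi(x\mid\mathcal T,M,D')\ \ge\ c\;p\,e^{2h(S\mid\mathcal T,M,g)/N}\;\Psi(x\mid\mathcal T,D)^{1+2/p}.\tag{1}$$

See Section A for the proof. In (1), $M$ is the sender's message. The receiver's uncertainty after the message is bounded below by the sender's uncertainty before it, times the entropy power left in the sender's matrix.

## 5 One-shot protocols

For one round we can identify constants. Write $R(b)=(1+\mathcal E(b))R_*$ for the optimal risk.

### 5.1 Reduction to compressing the designs

A *sketch* $V_i$ is a randomized function of $X_i$ and public randomness $U$. It does not use the responses, and the private randomization is independent across machines. It has rate $b$ if $I(X_i;V_i\mid U)\le bN\log2$. Given sketches, form the matrix-weighted average
$$\hat\Sigma_i=\mathbb E[\Sigma_i\mid V_i,U],\qquad W=\sum_i\hat\Sigma_i^{-1}-(k-1)\lambda I,\qquad \hat\beta_{avg}=W^{-1}\sum_i\hat\Sigma_i^{-1}\hat\beta_i.\tag{2}$$
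Its risk is $\mathbb E\operatorname{tr}W^{-1}$. Let $\mathcal A(b)$ be the infimum of this risk over sketches of rate $b$.

**Theorem 5.1 (Reduction to sketches).** *Suppose only that $K^{-1}I\preceq\Sigma_i\preceq KI$ for all $i$. For $0<\epsilon<1$, let $\Delta=Ck^4\epsilon^{-2}p^{-1}\log((2+b)/\lambda)$. Then*
$$R(b)\ge(1-\epsilon)\mathcal A(b+\Delta),\qquad R(b+\Delta)\le(1+\epsilon)\mathcal A(b).$$

See Section D for the proof. The optimal weight is the inverse of the estimated local covariance. In general this differs from the estimated Gram matrix.

### 5.2 Efficiency for Gaussian features

Take the Gaussian design with $\lambda=1/p$. Fix $k\ge2$ and $b>0$, and let $p\to\infty$ with $kp/n\to\gamma\in(0,1)$. Let $s_\pm=(1\pm\sqrt\gamma)^2$ and $\kappa=s_+/s_-$.

**Theorem 5.2 (Any number of machines).** *Every limit point of $\mathcal E(b)$ lies between $\kappa^{-6}$ and $\kappa^6$ times*
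$$\frac{k-1}k\,\gamma\,4^{-b}.$$

See Section E for the proof. For small $\gamma$, the loss of one-step averaging is about $\frac{k-1}k\gamma$. Thus each bit per entry divides this loss by four.

For the exact efficiency we need spherical integrals. Let $A_p,B_p$ be uniformly bounded diagonal matrices whose spectral distributions converge to $\mu,\nu$. Guionnet and Zeitouni (2002) show that
$$\mathcal I(\mu,\nu)=\lim_{p\to\infty}p^{-2}\log\int e^{\,p\operatorname{tr}(A_pOB_pO^\top)}\,dO$$
exists and depends only on $\mu,\nu$. Here $dO$ is Haar measure on the orthogonal group.

Let $\nu_\gamma$ be the law of $1/s$, where $s$ follows the Marchenko–Pastur law with mean one and ratio $\gamma$. For a probability measure $\mu$ on $[s_-,s_+]$, let $\mu_\theta$ be the law of $-\theta w^2$ with $w\sim\mu$. Define
$$J(\gamma,b)=\inf_{\theta>0}\sup_\mu\Big\{2\int w\,d\mu(w)+\frac1\theta\Big(\mathcal I(\mu_\theta,\nu_\gamma)+\frac{b\log2}2\Big)\Big\}.\tag{3}$$

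**Theorem 5.3 (Exact efficiency with many machines).** *Every limit point of the optimal efficiency $R_*/R(b)$ is within $C_\gamma/k$ of $J(\gamma,b)$, where $C_\gamma$ depends only on $\gamma$.*

See Section F for the proof.

---

# Appendix

## A Proof of Theorem 4.1

Rules 1 and 2 are immediate, since $\sum_{d\le p}d=N$. For rule 3, the Gaussian maximum entropy bound gives
$$h(Q_d^\top x\mid\mathcal G,Q_d)\le\tfrac d2\log\big(2\pi e\,\mathbb E\|x-\hat x\|^2/p\big).$$
Rule 4 needs two lemmas.

### A.1 Two lemmas

We use the following rearrangement inequality (Christ, 1984; Paouris and Pivovarov, 2013). Let $Z_1,\dots,Z_d\in\mathbb R^d$ be independent with densities. Let $Z_1^*,\dots,Z_d^*$ be independent, with the symmetric decreasing rearrangements of these densities. Then for all $t$,
$$\mathbb P\big(|\det(Z_1,\dots,Z_d)|\le t\big)\le\mathbb P\big(|\det(Z_1^*,\dots,Z_d^*)|\le t\big).$$

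**Lemma A.1 (Volume and entropy).** *Let $d\le p$, and let $Z_1,\dots,Z_d\in\mathbb R^d$ be iid given $\mathcal G$, with $\mathbb E\|Z_1\|^2\le d$. Suppose $\eta=\frac d2\log(2\pi e)-h(Z_1\mid\mathcal G)$ is finite. Then*
$$\mathbb E\log|\det(Z_1,\dots,Z_d)|\ge\frac d2\log\frac de-\Big(1+\frac2p\Big)\eta-C\log p .$$

*Proof.* First fix a value of $\mathcal G$. Rearrangement preserves entropy. It does not increase the second moment or the expected log determinant. So we may assume the law is radial. Put $r(z)=\log(\|z\|/\sqrt d)$.

The directions of the $Z_j$ are uniform and independent of the norms. Comparing with a standard Gaussian matrix, whose squared determinant is a product of independent $\chi_j^2$ variables, gives
$$\mathbb E\log|\det|=d\,\mathbb Er(Z_1)+\frac d2\log d+\frac12\sum_{j=1}^d\big(\mathbb E\log\chi_j^2-\mathbb E\log\chi_d^2\big).$$
Since $\log j-2/j\le\mathbb E\log\chi_j^2\le\log j$, this is at least
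$$d\,\mathbb Er(Z_1)+\tfrac d2\log(d/e)-1-\log d.$$

The unit sphere has area $\omega_d\le d(2\pi e/d)^{d/2}$. The function $q(z)=e^{-|r(z)|/p}/(2p\,\omega_d\|z\|^d)$ is a probability density, so $h(Z_1)\le-\mathbb E\log q(Z_1)$. Using $|r|\le-r+e^{2r}$, we get
$$h(Z_1)\le\Big(d-\frac1p\Big)\mathbb Er(Z_1)+\frac d2\log(2\pi e)+\log(2pd)+\frac{\mathbb E\|Z_1\|^2}{pd}.$$

Eliminate $\mathbb Er(Z_1)$ from these two bounds. The result is affine in the entropy and the second moment, so we can average over $\mathcal G$. We finish using $\eta\ge0$ and $d/(d-1/p)\le1+2/p$. ∎

For nonzero $\xi\in\mathbb R^d$, let $O(\xi)$ be a $d\times(d-1)$ orthonormal basis of $\xi^\perp$. Choose it to be smooth outside a closed null set, for instance by a Householder reflection.

**Lemma A.2 (Solving one system).** *Fix a nonzero $w\in\mathbb R^d$. On positive definite $d\times d$ matrices, the map*
$$H\mapsto(\xi,H'),\qquad \xi=H^{-1}w,\qquad H'=O(\xi)^\top HO(\xi),$$
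*is injective. Its Jacobian has absolute value $\|\xi\|^d/\det H$.*

*Proof.* The equation $H\xi=w$ and the block $H'$ determine $H$. To compute the Jacobian at a point, use the orthonormal basis $(\xi/\|\xi\|,O(\xi))$ at that point. Then $d\xi=-\|\xi\|H^{-1}(dH)e_1$. This involves only the first column of $dH$, and has determinant $\pm\|\xi\|^d/\det H$. Also, $dH'$ equals the remaining block of $dH$ plus terms linear in $d\xi$. The Jacobian matrix is therefore block triangular. ∎

### A.2 The transfer rule

We may assume the right side of (1) is positive. Define
$$h_d=h(Q_d^\top x\mid\mathcal T,D,Q_d),\qquad h_d'=h(Q_d^\top x\mid\mathcal T,M,D',Q_d).$$

Given $\mathcal T$, draw iid copies $D_1',\dots,D_p'$ of $D'$, independently of $D$. Let $B_a,f_a$ be the corresponding values of $B,f$, and put
$$x_a=(S+B_a)^{-1}(g+f_a).$$
Given $(\mathcal T,D)$, the $x_a$ are iid copies of $x$. Let $\mathrm{vol}_d$ be the volume of the parallelepiped spanned by $x_1,\dots,x_d$.

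By rotation invariance, there is a finite constant $\alpha_d$ such that every fixed $p\times d$ matrix $L$ satisfies
$$\mathbb E\log|\det(Q_d^\top L)|=\tfrac12\log\det(L^\top L)+\alpha_d.\tag{4}$$

**Step 1: The replicas span a large volume.** Apply Lemma A.1 to $Z_a=Q_d^\top x_a/\sqrt K$, with $\mathcal G=\sigma(\mathcal T,D,Q_d)$. Together with (4), it gives
$$\mathbb E\log\mathrm{vol}_d+\alpha_d\ge\frac d2\log\frac{Kd}e-\Big(1+\frac2p\Big)\Big(\frac d2\log(2\pi eK)-h_d\Big)-C\log p.\tag{5}$$
In particular, all $\mathbb E\log\mathrm{vol}_d$ are finite, and the $x_a$ are almost surely linearly independent.

**Step 2: Revealing the replicas reveals $S$.** Let
$$\mathcal H_0=\sigma(\mathcal T,M,g,D_1',\dots,D_p'),\qquad\mathcal H_a=\mathcal H_0\vee\sigma(x_1,\dots,x_a).$$
By conditional independence, $h(S\mid\mathcal H_0)=h(S\mid\mathcal T,M,g)$.

Fix $a$ and put $d=p-a+1$. Suppose $F_a$ is an $\mathcal H_{a-1}$-measurable $p\times d$ orthonormal basis of $\{x_1,\dots,x_{a-1}\}^\perp$, starting from $F_1=I$. Define
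$$\xi_a=F_a^\top x_a,\qquad S^{(a)}=F_a^\top SF_a,\qquad F_{a+1}=F_aO(\xi_a).$$

For $j<a$, the vector $Sx_j=g+f_j-B_jx_j$ is $\mathcal H_{a-1}$-measurable. So $S^{(a)}$ is the only block of $S$ not determined by $\mathcal H_{a-1}$. Eliminate the other coordinates from the system $(S+B_a)x_a=g+f_a$. This gives
$$H_a\xi_a=w_a,\qquad x_a=z_a+L_a\xi_a.$$
Here $H_a$ is a Schur complement of $S+B_a$, so $K^{-1}I\preceq H_a\preceq KI$. The quantities $H_a-S^{(a)}$, $w_a$, $z_a$ and $L_a$ are all $\mathcal H_{a-1}$-measurable. The matrix $L_a$ is bounded and satisfies $F_a^\top L_a=I$. Also $w_a\neq0$, since $\xi_a\ne0$.

Apply Lemma A.2 conditionally on $\mathcal H_{a-1}$. We have $\mathcal H_a=\mathcal H_{a-1}\vee\sigma(\xi_a)$, and $H_a'$ differs from $S^{(a+1)}$ by an $\mathcal H_a$-measurable matrix. Hence
$$h(S^{(a)}\mid\mathcal H_{a-1})=h(\xi_a\mid\mathcal H_{a-1})+h(S^{(a+1)}\mid\mathcal H_a)-d\,\mathbb E\log\|\xi_a\|+\mathbb E\log\det H_a .$$
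The entropies on the right are bounded above by second moments. By induction on $a$, all terms are finite.

Since $\mathrm{vol}_d=\prod_{a\le d}\|\xi_a\|$, summing over $a$ yields
$$h(S\mid\mathcal H_0)\le\sum_{a=1}^ph(\xi_a\mid\mathcal H_{a-1})-\sum_{d=1}^p\mathbb E\log\mathrm{vol}_d+N\log K.\tag{6}$$

**Step 3: Comparison with the receiver's uncertainty.** Since $L_a^\top L_a\succeq I$, equation (4) gives
$$h(\xi_a\mid\mathcal H_{a-1})+\alpha_d\le h(Q_d^\top x_a\mid\mathcal H_{a-1},Q_d)\le h(Q_d^\top x_a\mid\mathcal T,M,D_a',Q_d)=h_d'.\tag{7}$$

Substitute (5) and (7) into (6). As $a$ runs from $1$ to $p$, so does $d$, and the constants $\alpha_d$ cancel. Using $\sum_dd\log d\ge N\log p-CN$, we obtain
$$\frac2Nh(S\mid\mathcal T,M,g)\le\log\Psi(x\mid\mathcal T,M,D')-\Big(1+\frac2p\Big)\log\Psi(x\mid\mathcal T,D)-\log p+C.$$
This is (1). ∎

## B Proof of Theorem 3.2

### B.1 Lower bound

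Let $D_i=(X_i,\varepsilon_i)$ and $g_i=X_i^\top\varepsilon_i$. Let $\Pi_t$ be the board after round $t$, and let $\mathcal T_t=\sigma(U,\beta,\Pi_t)$. Given $(U,\beta)$, each event $\{\Pi_t=\tau\}$ is an intersection of events that each involve one $D_i$. Hence the $D_i$ are independent given $\mathcal T_t$.

Split the machines into two groups, each of size at least $k/3$. Let $A$ be either group, and put
$$S=\frac1k\sum_{i\in A}S_i,\qquad B=\frac Pk-S,\qquad g=\frac1{\sqrt k}\sum_{i\in A}g_i,\qquad f=\frac1{\sqrt k}\Big(\sum_{i\notin A}g_i-\lambda\beta\Big).$$
Then
$$x:=\sqrt k(\hat\beta_*-\beta)=(S+B)^{-1}(g+f).$$
Moreover $K^{-1}I\preceq S+B\preceq2KI$ and $\mathbb E\|x\|^2=kR_*\le Kp$. Let $\psi_t$ be the minimum of $\Psi(x\mid\mathcal T_t,D_A)$ over the two choices of $A$.

**Initial uncertainty.** Given $\mathcal T_0$, $D_A$ and all the designs, $x$ is Gaussian with covariance at least $I/(12K^3)$. Rules 1 and 2 give $\psi_0\ge c$.

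**Entropy left in the matrices.** Given $U$, $\beta$ and the data $D_{-i}$ of the other machines, the bits written by machine $i$ form a prefix-free encoding of $\Pi_t$. So the Shannon entropy of $\Pi_t$ given these variables is at most $b_tN\log2$.

Since $g_i\mid S_i\sim\mathcal N(0,S_i)$, we also have $I(S_i;g_i)\le p\log K$. Write $g_A=(g_j)_{j\in A}$. For $i\in A$ it follows that
$$h(S_i\mid\mathcal T_t,g_A)\ge h(S_i\mid\mathcal T_t,g_i,D_{-i})\ge h(S_i)-p\log K-b_tN\log2 .$$

The matrices $S_i$, $i\in A$, are independent given $(\mathcal T_t,g_A)$. Apply the entropy power inequality conditionally, then the inequality of arithmetic and geometric means, and average. This gives
$$h(S\mid\mathcal T_t,g_A)\ge\frac N2\log\frac{|A|}{k^2}+\frac1{|A|}\sum_{i\in A}h(S_i\mid\mathcal T_t,g_A)\ge\frac N2\log\frac{c\rho_t}p.\tag{8}$$

**One round.** Apply the transfer rule with $\mathcal T=\mathcal T_{t-1}$, $D=D_A$ and $D'=D_{A^c}$. Let $M$ be the messages of group $A$ in round $t$.

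The other messages of that round are determined by $(\mathcal T_{t-1},D_{A^c})$. Hence $\sigma(\mathcal T_{t-1},M,D_{A^c})=\sigma(\mathcal T_t,D_{A^c})$. Also, $h(S\mid\mathcal T_{t-1},M,g)$ is at least the left side of (8). Using both choices of $A$, we get
$$\psi_t\ge c\rho_t\,\psi_{t-1}^{1+2/p}.$$

**Conclusion.** Since $\rho_t\le1/2$, we have $T\le2\Lambda\le2p$. Therefore
$$\log(1/\psi_T)\le(1+2/p)^T(\Lambda+CT)\le(1+CT/p)(\Lambda+CT)\le\Lambda+C'T.$$
For any protocol, $\sqrt k(\hat\beta-\beta)$ is $\mathcal T_T$-measurable. Rules 1 and 3 give $k\,\mathbb E\|\hat\beta-\hat\beta_*\|^2\ge p\psi_T$. Dividing by $kR_*\le Kp$ proves part 1. ∎

### B.2 Upper bound

We use a standard coding fact (Cover and Thomas, 2006). A random vector $z\in\mathbb Z^m$ with $\mathbb E\|z\|^2\le m\sigma^2$ has a prefix-free code with expected length at most
$$\tfrac m2\log_2\big(2\pi e(\sigma^2+\tfrac1{12})\big)+1.\tag{9}$$

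**Sending the matrices.** Let $\delta^2=400Kv/p$. For each upper triangular entry $s$ of $S_i-\mathbb ES_i$, take an independent public $u$, uniform on $[0,\delta)$. In round one, the machine sends the integers $\lfloor(s+u)/\delta\rfloor$. Each has conditional mean $s/\delta$ and conditional variance at most $1/4$. By (9), they cost at most $1.5N$ bits.

By the end of round $t$, the machine also sends the first $\lfloor b_t\rfloor-2$ binary digits of the fractional part of each $(s+u)/\delta$. This leaves $N/2$ bits for vectors.

Estimate each entry by the midpoint of its cell, minus $u$. This gives estimates $S_i+\Xi_{i,t}$ of the Gram matrices. The errors are independent of the data. For each $t$, their upper triangular entries are independent, centered, and bounded by
$$\delta_t=4\delta2^{-b_t}\le C\sqrt{k\rho_t/p}.$$
The standard norm bound for subgaussian matrices (Vershynin, 2018, Section 4.4) shows that $\|\sum_i\Xi_{i,t}\|$ has $L^q$ norm at most $Ck\sqrt{\rho_t}$ for all $q\le p$.

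Let $\hat P_t$ be $P+\sum_i\Xi_{i,t}$, with any eigenvalue below $k/K$ raised to $k/K$. Since $P\succeq(k/K)I$, this at most doubles the error in operator norm. Thus $\Gamma_t=\|I-\hat P_t^{-1}P\|$ has $L^q$ norm at most $C\sqrt{\rho_t}$.

**The iteration.** Suppose for now that vectors are sent exactly. In round one, machine $i$ sends $\hat\beta_i$, and we set $y_0=k^{-1}\sum_i\hat\beta_i$. In round $t\ge2$, it sends $r_{i,t}=X_i^\top(Y_i-X_iy_{t-1})$. The update is
$$y_t=y_{t-1}+\hat P_t^{-1}\Big(\sum_ir_{i,t}-\lambda y_{t-1}\Big).$$
For $t\ge2$, this gives $\|y_t-\hat\beta_*\|\le\Gamma_t\|y_{t-1}-\hat\beta_*\|$.

For $t=1$, we use the identity $r_{i,1}=S_i(\hat\beta_i-y_0)+\lambda\hat\beta_i$ with $S_i$ replaced by its estimate. Then
$$\|y_1-\hat\beta_*\|\le\Gamma_1\|y_0-\hat\beta_*\|+\frac Kk\Big\|\sum_i\Xi_{i,1}(\hat\beta_i-y_0)\Big\|.$$
Given the data, each coordinate of the last sum is subgaussian. So its norm has conditional $L^4$ norm at most $C\delta_1(p\sum_i\|\hat\beta_i-y_0\|^2)^{1/2}$.

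From $\mathbb E\|\hat\beta_i-\beta\|^2\le Kp$ we get
$$\mathbb E\|y_0-\hat\beta_*\|^2\le Kp,\qquad\mathbb E\sum_i\|\hat\beta_i-y_0\|^2\le kKp.$$
Apply Hölder's inequality given the data, using the $L^{4T}$ norms of the $\Gamma_t$, and then average. The result is
$$\mathbb E\|y_T-\hat\beta_*\|^2\le p\prod_t(C\rho_t).$$
Since $R_*\ge p/(2kK)$, this is the claimed bound.

**Rounding the vectors.** Round every vector to a grid of width $\delta'=e^{-C\Lambda}/p$. Each update is perturbed by at most $Cp^{3/2}\delta'$. The later rounds amplify this by a factor with $L^2$ norm at most $C^T$. Since $T\le\Lambda$, the total effect is negligible.

Each vector sent has second moment at most $C^Tp/\lambda$. By (9), it costs $O(p(\Lambda+\log(p/\lambda)))$ bits. By assumption, all $T$ vectors fit in $N/2$ bits. ∎

## C Proof of Proposition 3.1

The first two parts of Assumption A follow from the bound on the singular values. For the third, we prove a slightly stronger statement that is also used in Section E. Uniformly for $\gamma$ bounded away from one,
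$$h(S_i)\ge\frac N2\log\frac{2\pi e(1-\gamma)}{n_0}-O(p).\tag{10}$$

First ignore the conditioning. Bartlett's decomposition writes $S_i=GG^\top$, where $G$ is lower triangular with independent entries. Here $n_0G_{jj}^2\sim\chi^2_{n_0-j+1}$, and $G_{lj}\sim\mathcal N(0,1/n_0)$ for $l>j$.

Reveal $S_i$ column by column. Up to shifts known from the earlier columns, column $j$ consists of $G_{jj}^2$ and the products $G_{lj}G_{jj}$. The density of $G_{jj}^2$ is $O(\sqrt{n_0})$. Given $G_{jj}$, the products are independent, and each has entropy
$$\tfrac12\log(2\pi e/n_0)+\tfrac12\mathbb E\log G_{jj}^2\ge\tfrac12\log\big(2\pi e(1-\gamma)/n_0\big)-O(1/n_0).$$
Summing gives (10).

Now let $\Omega$ be the conditioning event, and let $q=\mathbb P(\Omega^c)\le2e^{-\sqrt p/2}$. The entries of $\tilde S=\sqrt{n_0}(S_i-I)$ have second moment at most two. Hence
$$h(\tilde S)\le\log2+(1-q)\,h(\tilde S\mid\Omega)+q\,\tfrac N2\log(4\pi e/q).$$
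Since $h(\tilde S)=O(N)$, conditioning lowers the entropy by at most $O(1)$. Finally, $1/n_0=\gamma/p$. ∎

## D Proof of Theorem 5.1

### D.1 Achievability

Put $W_i=\hat\Sigma_i^{-1}-\lambda I\succeq0$. Then $\hat\Sigma_i^{-1}\hat\beta_i=W_i\beta+e_i$, where
$$e_i=\hat\Sigma_i^{-1}\big[\Sigma_iX_i^\top\varepsilon_i-\lambda(\Sigma_i-\hat\Sigma_i)\beta\big].$$
Given $U$ and the sketches, the $e_i$ are uncorrelated with each other and with $\beta$. Using $\Sigma_iS_i\Sigma_i=\Sigma_i-\lambda\Sigma_i^2$, we find that $e_i$ has covariance $W_i$. So $\hat\beta_{avg}-\beta=W^{-1}(\sum_ie_i-\lambda\beta)$ has covariance $W^{-1}$, as stated after (2). Note that $K^{-1}I\preceq W\preceq kKI$.

The strong functional representation lemma (Li and El Gamal, 2018) states that a channel with mutual information $I$ bits can be simulated exactly, with public randomness, by a prefix-free message of expected length at most $I+\log_2(I+1)+5$. We apply it given $U$ to send $V_i$.

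We send $\hat\beta_i$ by dithered rounding as in Section B.2, with step $\sqrt{c\epsilon/k}$. The errors are independent and centered, and add at most $\frac\epsilon2\mathbb E\operatorname{tr}W^{-1}$ to the risk. By (9), this costs $O(p\log(2k/(\epsilon\lambda)))$ bits. The second inequality of the theorem follows.

### D.2 Lower bound

Fix a protocol with budget $b$ and risk $R$, and an integer $m_0\ge1$. We first consider one machine and drop its index. Let $M$ be its message and let $a=1/(2K)$.

**Step 1: Pinning.** Given $(X,Y,U)$, we have $\beta\sim\mathcal N(\hat\beta,\Sigma)$. On an enlarged probability space, write $\beta=\zeta_0+\sqrt a\,z$. Here, given $(X,Y,U)$, the vectors $\zeta_0\sim\mathcal N(\hat\beta,\Sigma-aI)$ and $z\sim\mathcal N(0,I)$ are independent.

Draw further conditionally independent copies $\zeta_1,\zeta_2,\dots$ of $\zeta_0$. Let $\mathcal F_m=\sigma(U,M,\zeta_1,\dots,\zeta_m)$.

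The martingales $\mathbb E[\Sigma\mid\mathcal F_m]$ and $\mathbb E[\hat\beta\mid\mathcal F_m]$, $m\ge1$, have total expected squared increments at most $\mathbb E\|\Sigma\|_F^2+\mathbb E\|\hat\beta-\zeta_1\|^2\le Cp$. So for some $m\le m_0$, the increment from $m$ to $m+1$ is at most $Cp/m_0$.

Put $\mathcal F=\mathcal F_m$. Let $\hat\Sigma,\mu$ be the conditional means of $\Sigma,\hat\beta$ given $\mathcal F$. Let $\Sigma',\mu'$ be those given $(\mathcal F,\zeta_0)$. By exchangeability of $\zeta_0$ and $\zeta_{m+1}$,
$$\mathbb E\|\Sigma'-\hat\Sigma\|_F^2+\mathbb E\|\mu'-\mu\|^2\le Cp/m_0.\tag{11}$$

**Step 2: The score is nearly linear.** The conditional density of $\beta$ given $\mathcal F$ is a Gaussian mixture. Let $\varphi$ be the gradient of its logarithm, evaluated at $\beta$. Take a smooth, compactly supported vector field $u=u(\beta)$. With all expectations conditional on $\mathcal F$, integration by parts gives
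$$\mathbb E\,u^\top(\beta-\hat\beta)=\mathbb E\operatorname{tr}(\Sigma\nabla u),\qquad\mathbb E\operatorname{tr}(\hat\Sigma\nabla u)=-\mathbb E\,u^\top\hat\Sigma\varphi.$$
Since $z$ is independent of $(X,Y,\mathcal F,\zeta_0)$, we also have $\mathbb E\,u^\top\hat\beta=\mathbb E\,u^\top\mu'$ and
$$\mathbb E\operatorname{tr}\big((\Sigma-\hat\Sigma)\nabla u\big)=\mathbb E\operatorname{tr}\big((\Sigma'-\hat\Sigma)\nabla u\big)=a^{-1/2}\,\mathbb E\,u^\top(\Sigma'-\hat\Sigma)z .$$
As $u$ is arbitrary, these identities imply
$$\beta-\mu+\hat\Sigma\varphi=\mathbb E\big[\mu'-\mu+a^{-1/2}(\Sigma'-\hat\Sigma)z\,\big|\,\beta,\mathcal F\big].$$
By (11), $\varphi=-\hat\Sigma^{-1}(\beta-\mu)+r$, where $\mathbb E\|r\|^2\le Cp/m_0$.

**Step 3: Combining the machines.** Do this independently on every machine, and let $\bar{\mathcal F}=\bigvee_i\mathcal F^{(i)}$ collect the results. The enlarged messages are independent given $(\beta,U)$. So the score of $\beta$ given $\bar{\mathcal F}$ is
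$$\bar\varphi=\sum_i\varphi_i+(k-1)\lambda\beta=-W(\beta-\bar\mu)+\sum_ir_i.$$
Here $W=\sum_i\hat\Sigma_i^{-1}-(k-1)\lambda I$, and $\bar\mu$ is $\bar{\mathcal F}$-measurable.

Let $G=\mathbb E\operatorname{tr}W^{-1}\ge p/(kK)$. Let $s$ and $\delta$ be the $L^2$ norms of $W^{-1}\bar\varphi$ and $W^{-1}\sum_ir_i$. Then $\delta\le Ck\sqrt{p/m_0}$.

For every square integrable, $\bar{\mathcal F}$-measurable $y$, integration by parts gives
$$\mathbb E(\beta-y)^\top W^{-1}\bar\varphi=-G.$$
Taking $y=\bar\mu$ gives $s^2\le G+\delta s$, so $s\le\sqrt G+\delta$. Taking $y$ to be the protocol's estimator gives $G\le s\sqrt R$. Hence
$$R\ge G-2\delta\sqrt G\ge G\big(1-Ck^{3/2}/\sqrt{m_0}\big).\tag{12}$$

**Step 4: Removing the responses.** We now build sketches. Add a dummy copy of $\beta$ to the public randomness. Each machine simulates responses from it, and computes $V_i=(M_i,\zeta_{i,1},\dots,\zeta_{i,m})$ from the simulated data. The joint law is the same as above, with $\beta$ now public.

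Each $\zeta_{i,j}-\beta$ has second moment at most $2Kp$. Given the machine's data, $\zeta_{i,j}$ has covariance at least $aI$. So each $\zeta_{i,j}$ adds at most $\frac p2\log(4K^2)$ to the mutual information. The sketch therefore has rate at most $b+Cm_0/p$.

The weights in (2) now use $\tilde\Sigma_i=\mathbb E[\Sigma_i\mid\mathcal F^{(i)},\beta]=\mathbb E[\Sigma_i'\mid\mathcal F^{(i)},\beta]$. By (11), $\mathbb E\|\tilde\Sigma_i-\hat\Sigma_i\|_F^2\le Cp/m_0$. Thus the risk of the sketches differs from $G$ by at most
$$Ckp/\sqrt{m_0}\le Ck^2G/\sqrt{m_0}.$$
Taking $m_0=\lceil Ck^4/\epsilon^2\rceil$ in this bound and in (12) proves the first inequality. ∎

## E Proof of Theorem 5.2

By Theorem 5.1, it is enough to bound $\mathcal A(b)/R_*-1$ by expressions continuous in $b$. We suppress factors $1+o(1)$. The Marchenko–Pastur law gives $R_*=p/(k-\gamma)$.

Fix sketches. To pass from $R_*$ to $\mathbb E\operatorname{tr}W^{-1}$, replace $\Sigma_i$ by $\hat\Sigma_i$ one machine at a time. At step $i$, let $\Gamma^{-1}$ be the sum of the other machines' current inverse covariances, minus $(k-1)\lambda I$. Given $U$, it is independent of $(X_i,V_i)$.

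Put $H=\Sigma_i+\Gamma$, $\hat H=\hat\Sigma_i+\Gamma$ and $Z=\Sigma_i-\hat\Sigma_i$. We have
$$(\Sigma_i^{-1}+\Gamma^{-1})^{-1}=\Gamma-\Gamma H^{-1}\Gamma,$$
$$H^{-1}=\hat H^{-1}-\hat H^{-1}Z\hat H^{-1}+\hat H^{-1}ZH^{-1}Z\hat H^{-1}.$$
The term linear in $Z$ has conditional mean zero. So step $i$ increases the risk by exactly $\mathbb E\|H^{-1/2}Z\hat H^{-1}\Gamma\|_F^2$.

The matrices $(k-1)\Gamma$, $\frac{k-1}kH$ and $\frac{k-1}k\hat H$ have spectra in $[1/s_+,1/s_-]$. Hence the increase is $\frac{k-1}{k^3}\mathbb E\|Z\|_F^2$ times a factor in $[s_-^3/s_+^2,\ s_+^3/s_-^2]$.

Let $\mathrm{mmse}_i$ be the least mean squared Frobenius error for estimating $S_i$ from $(V_i,U)$. Take a conditionally independent copy $S_i'$, with corresponding $\Sigma_i'$. Since $\Sigma_i-\Sigma_i'=\Sigma_i(S_i'-S_i)\Sigma_i'$, we get
$$s_+^{-4}\,\mathrm{mmse}_i\le\mathbb E\|Z\|_F^2\le s_-^{-4}\,\mathrm{mmse}_i .$$

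In Frobenius-orthonormal coordinates, the entropy in (10) increases by $\frac{p(p-1)}4\log2$. The maximum entropy bound then shows that every sketch of rate $b$ satisfies
$$\mathrm{mmse}_i\ge(1-\gamma)\gamma p\,4^{-b}.$$
Conversely, $\mathbb E\|S_i-I\|_F^2\le\gamma p$. Adding isotropic Gaussian noise to $S_i$ therefore gives a sketch of rate $b$ with $\mathrm{mmse}_i\le\gamma p\,4^{-b}$.

Sum over $i$ and divide by $R_*$. The relative excess risk is $\frac{k-1}k\gamma4^{-b}$ times a factor between
$$(1-\gamma)(1-\gamma/k)\,s_-^3/s_+^6\qquad\text{and}\qquad s_+^3/s_-^6.$$
Since $(1-\gamma)^2=s_-s_+$ and $s_-\le1\le s_+$, this factor lies in $[\kappa^{-6},\kappa^6]$. ∎

## F Proof of Theorem 5.3

Write $\tau=p^{-1}\operatorname{tr}$. For one machine, absorb $U$ into the sketch and define
$$J_p(r)=\sup\big\{\mathbb E\,\tau\big(\mathbb E[\Sigma\mid V]^{-1}\big):\ I(X;V)\le rp^2\big\}.$$
This function is bounded and nondecreasing. It is concave, since we may choose between two sketches by a public coin.

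**Step 1: Reduction to one machine.** Let $r=bN\log2/p^2$. Jensen's inequality gives
$$\mathcal A(b)\ge\frac p{kJ_p(r)}.$$

For the reverse bound, give each machine a nearly optimal sketch, applied after an independent public Haar rotation. The matrices $\hat\Sigma_i^{-1}$ are then iid, and their mean is a multiple of the identity. So $\mathbb EW=wI$ with $w=kJ_p(r)+o(1)$. Expanding $W^{-1}$ around $w^{-1}I$ gives
$$\mathbb E\,\tau W^{-1}=\frac1w+\frac1{w^2}\mathbb E\,\tau\big[(W-wI)W^{-1}(W-wI)\big]\le\frac1w\Big(1+\frac{C_\gamma}k\Big).$$
Here we used $\|W^{-1}\|\le C_\gamma/k$ and $\mathbb E\,\tau(W-wI)^2\le C_\gamma k$.

Since $R_*/p\to1/(k-\gamma)$, Theorem 5.1 reduces the claim to finding the limit of $J_p$.

**Step 2: The Lagrangian.** For $\theta>0$, define
$$\Phi_p(\theta)=\sup_{r\ge0}\{J_p(r)-r/\theta\},$$
$$F_p(A,\Sigma)=2\tau A+\frac1{\theta p^2}\log\int e^{-\theta p\operatorname{tr}(A^2O\Sigma O^\top)}\,dO .$$
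Also let $\Phi(\theta)=\sup_\mu\{2\int w\,d\mu+\theta^{-1}\mathcal I(\mu_\theta,\nu_\gamma)\}$. We show that $\Phi_p(\theta)\to\Phi(\theta)$.

For any sketch, put $A=\mathbb E[\Sigma\mid V]^{-1}$. Its spectrum lies within $o(1)$ of $[s_-,s_+]$, and $\mathbb E\,\tau A=\mathbb E\,\tau(2A-A^2\Sigma)$. Given its eigenvalues, $\Sigma$ is a Haar rotation of a diagonal matrix. The Donsker–Varadhan inequality, applied given $A$ and these eigenvalues, yields
$$\mathbb E\,\tau A\le\frac{I(X;V)}{\theta p^2}+\mathbb E\,F_p(A,\Sigma).$$

The function $F_p$ is bounded and depends only on the two spectra. The spectral distribution of $\Sigma$ tends to $\nu_\gamma$ in probability. Along any sequence of matrices $A$ as above, some subsequence has a limiting spectral distribution on $[s_-,s_+]$. The theorem of Guionnet and Zeitouni therefore gives $\limsup\Phi_p(\theta)\le\Phi(\theta)$.

For the reverse inequality, fix $\mu$ and a diagonal $A_0$ whose spectral distribution tends to $\mu$. Let the sketch be an orthogonal matrix $O$, drawn with Haar density proportional to $e^{-\theta p\operatorname{tr}(A_0^2O\Sigma O^\top)}$. Put $A=O^\top A_0O$. The mutual information is at most the mean relative entropy of this law from Haar measure. Thus
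$$I(X;O)\le\theta p^2\,\mathbb E\big[\tau(2A-A^2\Sigma)-F_p(A_0,\Sigma)\big].$$

Every positive definite $\hat\Sigma$ satisfies $\tau(2A-A^2\hat\Sigma)\le\tau\hat\Sigma^{-1}$. Taking $\hat\Sigma=\mathbb E[\Sigma\mid O]$ shows that $\Phi_p(\theta)\ge\mathbb E\,F_p(A_0,\Sigma)$. Letting $p\to\infty$ and optimizing over $\mu$ gives $\liminf\Phi_p(\theta)\ge\Phi(\theta)$.

**Step 3: Duality.** By concavity, for $r>0$,
$$J_p(r)=\inf_{s>0}\{\Phi_p(1/s)+rs\}.$$
The function $s\mapsto\Phi_p(1/s)$ is nonincreasing and uniformly bounded. So only $s\le C_\gamma/r$ matters, and restricting $s$ to a finite grid of spacing $\epsilon$ changes the infimum by at most $r\epsilon$. Hence
$$J_p(r)\to\inf_{\theta>0}\{\Phi(\theta)+r/\theta\}.$$

The limit is concave, and so continuous for $r>0$. By monotonicity, the convergence also holds along sequences $r_p\to r$. Taking $r=\frac12b\log2$ gives (3). ∎
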